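# Large atoms in a self-generated magnetic field: a short proof of the Erdős–Solovej theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Erdős and Solovej proved that a self-generated magnetic field, classical or quantized, does not change the leading term of the ground state energy of a large atom if $Z\alpha^2$ is small. We give a short proof of their theorem, with the error exponent $1/63$ improved to $1/20$. The proof rests on one pointwise Weyl bound for the Pauli operator, which follows from the resolvent identity. It uses no Lieb–Thirring, Cwikel–Lieb–Rozenblum or Lieb–Oxford inequality, no stability theorem, and no a priori bound on the field.

## 1. Introduction

### The theorem

Let $Z\ge1$, $p=-i\nabla$ and $D_A=\sigma\cdot(p+A)$, so that $D_A^2$ is the Pauli operator. On $\bigwedge^N L^2(\mathbb R^3;\mathbb C^2)$ put
$$V_C=-\sum_i\frac Z{|x_i|}+\sum_{i<j}\frac1{|x_i-x_j|}.$$
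For a divergence-free $A\in H^1(\mathbb R^3;\mathbb R^3)$, the Hamiltonian with a classical field is
$$H^{\rm cl}(A)=\sum_i D_{A,i}^2+V_C+\frac1{8\pi\alpha^2}\int|\operatorname{curl}A|^2 .$$
Here $\int|\operatorname{curl}A|^2=\int|\nabla A|^2$, where $|\nabla A|^2=\sum_{i,j}|\partial_iA_j|^2$.

The quantized field is $A(x)=A_-(x)+A_-(x)^*$, acting on the photon Fock space $\mathcal F$, with
$$A_-(x)=\frac{\alpha^{1/2}}{2\pi}\sum_{\lambda=\pm}\int\frac{\chi(k)}{\sqrt{|k|}}\,\mathbf e_\lambda(k)\,a_\lambda(k)\,e^{ik\cdot x}\,dk .$$
The real vectors $\mathbf e_\pm(k)$ and $k/|k|$ are orthonormal. The cutoff satisfies $|\chi|\le1$ and vanishes for $|k|>\Lambda$. The Hamiltonian is
$$H^{\rm qed}=\sum_iD_{A,i}^2+V_C+H_f,\qquad H_f=\alpha^{-1}\sum_{\lambda=\pm}\int|k|\,a_\lambda(k)^*a_\lambda(k)\,dk .$$

Let $E_Z^{\rm cl}$ and $E_Z^{\rm qed}$ be the infima of these quadratic forms over all $N$, over all normalized states that are smooth and compactly supported in the electron variables, and, in the classical case, over all $A$. Let $E_Z^{\rm nf}$ be the corresponding infimum for $H^{\rm cl}(0)$. The letter $C$ denotes universal constants.

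**Theorem 1.** *There is a universal $\kappa>0$ such that, if $Z\alpha^2\le\kappa$, then*
$$E_Z^{\rm nf}\ \ge\ E_Z^{\rm cl}\ \ge\ E_Z^{\rm nf}-CZ^{\frac73-\frac1{20}} .$$
*If in addition $\Lambda\le\kappa^{1/4}Z^{\frac7{12}-\delta}\alpha^{-1/4}$ for some $0\le\delta\le\frac1{20}$, then*
$$E_Z^{\rm nf}+CZ\alpha\Lambda^2\ \ge\ E_Z^{\rm qed}\ \ge\ E_Z^{\rm nf}-CZ^{\frac73-\delta}.$$

### Previous results

With $1/63$ in place of $1/20$, this is the main theorem of Erdős and Solovej [ES]; see also the review [FMS]. Their proof has four main parts:

1. The Coulomb singularity is removed using the Cwikel–Lieb–Rozenblum bound and the running energy scale of Lieb, Loss and Solovej [LLS].
2. The number of electrons is bounded by a Ruskai–Sigal argument.
3. The problem is reduced to a one-body problem by Fock space localization, the Lieb–Oxford inequality and the magnetic Lieb–Thirring inequality of [LLS].
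4. Space is cut into boxes, which are treated differently according to their field energy.

Erdős, Fournais and Solovej [EFS1] extended the last step to stronger coupling by the same method. For the classical field, much finer asymptotics are known, including the Scott correction [EFS2, EFS3, I]. These require the magnetic Lieb–Thirring inequality together with multiscale or microlocal analysis.

### What is new

The contribution of this paper is the proof; the better exponent is a by-product. The new ingredient is Lemma 2. It bounds the local density of states of $D_A^2$ by the Weyl term, with almost the sharp constant, plus an explicit error that is *quadratic in $A$, however large $A$ is*.

To prove it at a point $y$, we compare $D_A$ with the constant-coefficient operator $\sigma\cdot(p+A(y))$. The free Green function has a singularity $|x-y|^{-2}$, which is not square integrable. However, the resolvent identity multiplies it by $A(x)-A(y)$, and the product is square integrable.

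The field energy absorbs the resulting error directly, so strong and weak fields need not be distinguished. The same lemma controls both the Coulomb singularity and the semiclassical region. A slightly overcharged screening cloud then makes the lower bound uniform in $N$.

Several ideas are borrowed. Freezing $A$ is a crude form of gauge-covariant perturbation theory [N]. Splitting into low and high energies and integrating over the threshold is Rumin's method [R]. Smearing the charges is due to Onsager [O], and its combination with coherent states to Lieb [L1] and Thirring [T]. The reduction of the quantized field to a classical one follows Bugliaro, Fröhlich and Graf [BFG], as in [ES].

### Results quoted

Write $I(\mu)=\frac12\iint|x-y|^{-1}d\mu(x)\,d\mu(y)$. We use textbook facts, such as Newton's theorem, the positivity of $I$ and basic Sobolev space theory. We also use three non-magnetic results. The last two are needed only for trial-state upper bounds.

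**(F1) Thomas–Fermi theory** [LS, L1]. For each $Y>0$ there is a radial $\varrho_Y\ge0$ with $\int\varrho_Y=Y$ such that $\phi_Y=Y/|x|-\varrho_Y*|x|^{-1}$ is nonnegative and
$$\varrho_Y=\frac{\phi_Y^{3/2}}{3\pi^2},\qquad L\int\phi_Y^{5/2}+I(\varrho_Y)=c_{\rm TF}Y^{7/3},\qquad L:=\frac2{15\pi^2}.$$

**(F2) Lieb's variational principle** [L2]. If $0\le\gamma\le1$ has integer trace and density $\rho_\gamma$, then $E_Z^{\rm nf}\le\operatorname{Tr}(p^2-Z/|x|)\gamma+I(\rho_\gamma)$.

**(F3) Lieb's ionization bound** [L3]. The infimum defining $E_Z^{\rm nf}$ may be restricted to $N<2Z+1$.

## 2. A pointwise Weyl bound

In Sections 2 and 3, $A\in C_c^\infty(\mathbb R^3;\mathbb R^3)$, with no gauge condition. We write
$$D=D_A,\qquad T=D^2,\qquad \beta=\int|\nabla A|^2 .$$
The operator $D$ is self-adjoint, and $D^m$ has domain $H^m$. For an integer $n\ge2$ and $t>0$ let
$$F_t=\big(1+(T/t)^n\big)^{-1}.$$
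This is a smooth version of the projection onto $\{T\le t\}$.

Since $F_t$ maps $L^2$ into $H^2$, the evaluation $J_y\psi=(F_t\psi)(y)$ is a bounded map $L^2\to\mathbb C^2$. The local density of states is
$$q_t(y):=\|J_y\|_{\rm HS}^2=\sum_j|(F_t\psi_j)(y)|^2,$$
where $(\psi_j)$ is any orthonormal basis. For $m\ge0$ put
$$S_m(y)=\int\frac{|A(y+z)-A(y)|^2}{|z|^4}\,e^{-m|z|}\,dz .$$

**Lemma 2.** *For all $y\in\mathbb R^3$, $t>0$ and $n\ge 2$,*
$$q_t(y)\le\Big(1+\frac Cn\Big)\frac{t^{3/2}}{3\pi^2}+Cn^3\,S_{\sqrt t/n}(y).$$

*Proof.* Let $k=\sqrt t$. Then $F_t=f(D/k)$, where
$$f(r)=\frac1{1+r^{2n}}=-\frac1{2n}\sum_{\omega^{2n}=-1}\frac{\omega}{r-\omega}.\tag{1}$$
The numbers $s_\omega=|\operatorname{Im}\omega|$ take the values $\sin(j\pi/2n)\ge j/n$ with $j\le n$ odd, each at most four times. Hence $s_\omega\ge1/n$ and $\sum_\omega s_\omega^{-2}\le Cn^2$.

Fix $y$. Let $D_y=\sigma\cdot(p+A(y))$ and $J_y^0\psi=(f(D_y/k)\psi)(y)$. The operator $f(D_y/k)$ is the scalar Fourier multiplier $f(|p+A(y)|/k)$. By Plancherel's theorem and $f(r)\le\min(1,r^{-2n})$,
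$$\|J_y^0\|_{\rm HS}^2=\frac{k^3}{\pi^2}\int_0^\infty f(r)^2r^2\,dr\le\frac{k^3}{\pi^2}\Big(\frac13+\frac1{4n-3}\Big).\tag{2}$$

For $\zeta=k\omega$, the resolvent $(D_y-\zeta)^{-1}$ is convolution with
$$G(z)=e^{-iA(y)\cdot z}\,(\sigma\cdot p+\zeta)\frac{e^{\pm i\zeta|z|}}{4\pi|z|},$$
where $\pm$ is the sign of $\operatorname{Im}\zeta$. Its matrix norm satisfies
$$|G(z)|\le\frac{1+2k|z|}{4\pi|z|^2}\,e^{-s_\omega k|z|}\le\frac C{s_\omega}\,\frac{e^{-k|z|/2n}}{|z|^2}.$$

Apply the resolvent identity
$$(D-\zeta)^{-1}-(D_y-\zeta)^{-1}=(D_y-\zeta)^{-1}\,\sigma\cdot\big(A(y)-A\big)\,(D-\zeta)^{-1}$$
to $\psi\in C_c^\infty$. All terms are continuous functions, so we may evaluate at $y$. By the Cauchy–Schwarz inequality, the right side is at most
$$\Big(\int|G(y-x)|^2\,|A(y)-A(x)|^2dx\Big)^{1/2}\|(D-\zeta)^{-1}\psi\|\le\frac{C}{k\,s_\omega^2}\,S_{k/n}(y)^{1/2}\,\|\psi\|$$
in absolute value. Summing over $\omega$ according to (1) gives
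$$\|J_y-J_y^0\|\le Cn\,S_{k/n}(y)^{1/2}.$$
This operator has rank at most two, so the same bound holds for its Hilbert–Schmidt norm, with a different $C$. Now use (2), the triangle inequality, and $(a+b)^2\le(1+\frac1n)a^2+(1+n)b^2$. ∎

The error term is controlled by the field energy in two ways.

**Lemma 3.** *For $m>0$,*
$$\int S_m\le\frac{4\pi\beta}m,\qquad\text{and}\qquad\int\frac{S_0(y)}{|y|}\,dy\le\frac{\pi^3}2\,\beta .$$

*Proof.* The first bound follows from $\int|A(y+z)-A(y)|^2dy\le|z|^2\beta$.

For the second, recall that for $h\in C_c^\infty(\mathbb R^3)$,
$$(|p|h)(y)=\frac1{\pi^2}\,{\rm p.v.}\!\int\frac{h(y)-h(x)}{|x-y|^4}\,dx,\qquad \int\frac{(|p|h)(y)}{|y|}\,dy=\frac2\pi\int\frac{h(y)}{|y|^2}\,dy .$$
The latter identity is $|p|^{-2}|p|h=|p|^{-1}h$ evaluated at the origin, since $|p|^{-2}$ and $|p|^{-1}$ have kernels $(4\pi|x|)^{-1}$ and $(2\pi^2|x|^2)^{-1}$. From
$$|A(x)-A(y)|^2=2A(y)\cdot\big(A(y)-A(x)\big)-\big(|A(y)|^2-|A(x)|^2\big)$$
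we get $S_0=\pi^2\big(2A\cdot|p|A-|p|(|A|^2)\big)$. Completing the square,
$$\int\frac{S_0}{|y|}=\pi^2\int\Big(2\frac A{|y|}\cdot|p|A-\frac2\pi\frac{|A|^2}{|y|^2}\Big)\le\frac{\pi^3}2\int\big||p|A\big|^2=\frac{\pi^3}2\beta .\qquad∎$$

## 3. Two one-body inequalities

Part (a) below will be used near the nucleus, and part (b) everywhere else.

**Proposition 4.** *Let $0\le\gamma\le1$ be a trace class operator with density $\rho$ and $\operatorname{Tr}T\gamma<\infty$. Let $\varepsilon\in\{\frac12,\frac13,\frac14,\dots\}$.*

*(a) If $0\le W(x)\le Y/|x|$, then*
$$\int W\rho\le\varepsilon\operatorname{Tr}T\gamma+C\varepsilon^{-3/2}\int W^{5/2}+CY\beta .$$

*(b) Let $g\in C_c^\infty$ be real with $\int g^2=1$, and put $g_u=g(\cdot-u)$. If $0\le U\le M$ and $U$ vanishes outside a ball $\Sigma$, then*
$$\int(U*g^2)\rho\le(1-\varepsilon)\int_\Sigma\operatorname{Tr}(Tg_u\gamma g_u)\,du+(1+C\varepsilon)L\int U^{5/2}+C\varepsilon^{-4}M^{1/2}\beta .$$

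*Proof.* Write $\gamma=\sum_j\lambda_j|\psi_j\rangle\langle\psi_j|$ with orthonormal $\psi_j$ and $0\le\lambda_j\le1$. By the spectral theorem and scaling,
$$\int_0^\infty(1-F_t)^2dt\le\int_0^\infty(1-F_t^2)\,dt\le T\int_0^\infty\min(1,2s^{-n})\,ds\le\Big(1+\frac4n\Big)T.\tag{3}$$

(a) Take $n=2$. Splitting $\psi_j=F_t\psi_j+(1-F_t)\psi_j$ gives
$$\rho(y)\le2q_t(y)+2\sum_j\lambda_j\big|\big((1-F_t)\psi_j\big)(y)\big|^2 .$$
By Lemma 2, $q_t\le Ct^{3/2}+CS_0$. Integrate over $0<t<6W(y)/\varepsilon$ and then over $y$. By (3),
$$\frac6\varepsilon\int W\rho\le C\varepsilon^{-5/2}\int W^{5/2}+\frac C\varepsilon\int WS_0+6\operatorname{Tr}T\gamma .$$
Lemma 3 gives $\int WS_0\le CY\beta$, which proves (a).

(b) Take $n=1/\varepsilon$. Since $\gamma\le1$, we have $\operatorname{Tr}(F_t^2g_u\gamma g_u)\le\|g_uF_t\|_{\rm HS}^2=\int g_u^2q_t$. Hence
$$\int g_u^2\rho\le\int g_u^2q_t+\operatorname{Tr}\big((1-F_t^2)g_u\gamma g_u\big).$$
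Let $b=(1+4\varepsilon)/(1-\varepsilon)\in[1,6]$. Integrate over $0<t<bU(u)$ and divide by $b$. By (3) and Lemma 2,
$$U(u)\int g_u^2\rho\le(1-\varepsilon)\operatorname{Tr}(Tg_u\gamma g_u)+(1+C\varepsilon)L\,U(u)^{5/2}+Cn^3\int_0^{6M}\!dt\int g_u^2\,S_{\sqrt t/n}.$$
Now integrate over $u\in\Sigma$. By Lemma 3, the last term contributes at most $Cn^4\beta\int_0^{6M}t^{-1/2}dt\le Cn^4M^{1/2}\beta$. ∎

## 4. The lower bound for the atom

The following bound involves the field only in a ball, so it serves for both models. The term $-Z^{7/6}$ costs nothing, and it will let us treat an arbitrary cutoff $\chi$.

**Proposition 5.** *There is a universal $C_0$ with the following property. Let $Z\ge1$, $0\le\delta\le\frac1{20}$ and $\Omega=\{|x|<Z^{-1/3+\delta}\}$. For every $A\in H^1(\Omega;\mathbb R^3)$, every $N$, and every normalized antisymmetric $N$-electron state $\Psi\in H^1$, the quantity*
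$$\mathcal E(\Psi,A):=\sum_i\int_{x_i\in\Omega}\Big(|D_{A,i}\Psi|^2-Z^{7/6}|\Psi|^2\Big)+\langle\Psi,V_C\Psi\rangle$$
*satisfies*
$$\mathcal E(\Psi,A)\ge-c_{\rm TF}Z^{7/3}-CZ^{7/3-\delta}-C_0Z\int_\Omega|\nabla A|^2 .$$

*Proof.* A gauge transformation subtracts from $A$ its mean over $\Omega$. By the Poincaré inequality and the Sobolev extension theorem, $A$ then extends to an element of $H^1(\mathbb R^3)$ with $\int_{\mathbb R^3}|\nabla A|^2\le C\int_\Omega|\nabla A|^2$. The constant is universal by scaling. For fixed $\Psi$, the quantity $\mathcal E$ is continuous in $A\in H^1$. It therefore suffices to prove the bound for $A\in C_c^\infty$, with $\beta$ in place of $\int_\Omega|\nabla A|^2$.

Set
$$R=\tfrac14Z^{-1/3+\delta},\qquad\ell=\tfrac14Z^{-7/12},\qquad\varepsilon^{-1}=\lfloor Z^{1/20}\rfloor+1,\qquad Y=Z+C_1R\ell^{-2},$$
where the universal constant $C_1$ is chosen in Step 3. Write $B_r=\{|x|<r\}$. Then $\Omega=B_{4R}$ and $\ell\le R\le1$.

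Let $g(x)=\ell^{-3/2}g^{(1)}(x/\ell)$, where $g^{(1)}\in C_c^\infty(B_1)$ is a fixed real radial function of $L^2$ norm one. Let $\gamma$ be the one-particle density matrix of $\Psi$, so that $0\le\gamma\le1$, and let $\rho$ be its density.

**Step 1: screening.** Let $\mu$ be obtained from $\varrho_Y$ by moving the charge outside $B_R$ radially onto the sphere $|x|=R$. By Newton's theorem its potential is $\Phi(x)=\int\max(|x|,|y|)^{-1}d\mu(y)$. Consequently, with $V=Y/|x|-\Phi$,
$$0\le V\le\phi_Y,\qquad V=0\text{ outside }B_R,\qquad I(\mu)\le I(\varrho_Y)+\frac{Y^2}{2R}.\tag{4}$$
Put
$$W=\frac Y{|x|}\,\mathbf 1_{\{|x|<2\ell\}},\qquad U=V\,\mathbf 1_{\{|x|\ge\ell\}} .$$

Let $\nu_x$ be the probability measure obtained by dilating $g^2$ by the factor $\max(1,|x|/2R)$ and centring it at $x$. Then
$$I(\nu_x)\le\frac{CR}{\ell|x|},\qquad\int\Phi\,d\nu_x\ge\frac Y{|x|}-W(x)-(U*g^2)(x).\tag{5}$$
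The first bound follows by scaling. For the second there are three cases:

- If $|x|<2\ell$, the right side is nonpositive.
- If $2\ell\le|x|\le2R$, then $\nu_x=g_x^2$ is supported outside $B_\ell$, and Newton's theorem gives equality.
- If $|x|>2R$, then $\nu_x$ is supported outside $B_R$, and the left side equals $Y/|x|$.

By Newton's theorem, the mutual energy of $\nu_{x_i}$ and $\nu_{x_j}$ is at most $|x_i-x_j|^{-1}$. Expanding $I(\sum_i\nu_{x_i}-\mu)\ge0$ therefore gives
$$\sum_{i<j}\frac1{|x_i-x_j|}\ge\sum_i\Big(\int\Phi\,d\nu_{x_i}-I(\nu_{x_i})\Big)-I(\mu).$$
With (5), this yields
$$\langle\Psi,V_C\Psi\rangle\ge\Big(Y-Z-\frac{CR}\ell\Big)\int\frac\rho{|x|}-\int\big(W+U*g^2\big)\rho-I(\mu).\tag{6}$$

**Step 2: localization.** Let $\gamma'=\int_{B_{3R}}g_u\gamma g_u\,du$. Then $0\le\gamma'\le1$, and the density $\rho'$ of $\gamma'$ equals $\rho$ on $B_{2R}$. In particular $\int W\rho=\int W\rho'$.

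Since $\int g\nabla g=0$, we have the pointwise identity
$$\int_{\mathbb R^3}|D(g_u\psi)(x)|^2\,du=|D\psi(x)|^2+\|\nabla g\|_2^2\,|\psi(x)|^2 .$$
For $u\in B_{3R}$, the function $g_u$ is supported in $\Omega$. Integrate the identity over $x\in\Omega$ and sum over the eigenfunctions of $\gamma$, weighted by their eigenvalues. Using $\|\nabla g\|_2^2+Z^{7/6}\le C\ell^{-2}$ and $\mathbf 1_\Omega\le4R/|x|$, we find
$$\sum_i\int_{x_i\in\Omega}\Big(|D_{A,i}\Psi|^2-Z^{7/6}|\Psi|^2\Big)\ge\operatorname{Tr}T\gamma'-\frac{CR}{\ell^2}\int\frac\rho{|x|}.\tag{7}$$

**Step 3: conclusion.** The constants in (6) and (7) do not depend on $Y$. Choose $C_1$ so large that the total coefficient of $\int\rho/|x|$ is nonnegative. Then
$$\mathcal E(\Psi,A)\ge\operatorname{Tr}T\gamma'-\int W\rho'-\int(U*g^2)\rho-I(\mu).$$
Apply Proposition 4(a) to $\gamma'$. Apply Proposition 4(b) to $\gamma$, with $\Sigma=B_{3R}$ and $M=Y/\ell$. The kinetic energies cancel, and (4) and (F1) give
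$$\mathcal E(\Psi,A)\ge-(1+C\varepsilon)c_{\rm TF}Y^{7/3}-\frac{Y^2}{2R}-C\varepsilon^{-3/2}Y^{5/2}\ell^{1/2}-C\Big(Y+\varepsilon^{-4}(Y/\ell)^{1/2}\Big)\beta .$$
Since $R\ell^{-2}=4Z^{5/6+\delta}\le C\varepsilon Z$, we have $Y\le(1+C\varepsilon)Z$. Moreover $\varepsilon\le Z^{-1/20}$, and
$$\frac{Y^2}R\le CZ^{\frac73-\delta},$$
$$\varepsilon^{-3/2}Y^{5/2}\ell^{1/2}\le CZ^{\frac3{40}+\frac52-\frac7{24}}=CZ^{\frac73-\frac1{20}},$$
$$\varepsilon^{-4}(Y/\ell)^{1/2}\le CZ^{\frac15+\frac{19}{24}}\le CZ .$$
This proves the proposition. ∎

## 5. Proof of Theorem 1

Take $\kappa=\min\{1,(8\pi C_0)^{-1}\}$.

### The non-magnetic energy

We need the well-known bound
$$E_Z^{\rm nf}\le-c_{\rm TF}Z^{7/3}+CZ^{\frac73-\frac18}.\tag{8}$$
For completeness we recall the argument of [L1]. Since $E_Z^{\rm nf}$ is nonincreasing in $Z$, we may assume that $Z$ is an integer.

With $g$ and $\ell$ as above, let $\gamma=\int g_u\mathbf 1\big(p^2\le\phi_Z(u)\big)g_u\,du$. Then $0\le\gamma\le1$ and $\rho_\gamma=\varrho_Z*g^2$, so $\operatorname{Tr}\gamma=Z$. Also
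$$\operatorname{Tr}p^2\gamma=\tfrac35\int\phi_Z\varrho_Z+Z\|\nabla g\|_2^2 .$$
Newton's theorem and $\varrho_Z\le(Z/|x|)^{3/2}$ give
$$I(\rho_\gamma)\le I(\varrho_Z),\qquad Z\int\frac{\rho_\gamma}{|x|}\ge Z\int_{|x|>\ell}\frac{\varrho_Z}{|x|}\ge\int\phi_Z\varrho_Z+2I(\varrho_Z)-CZ^{5/2}\ell^{1/2}.$$
By (F1) and (F2), $E_Z^{\rm nf}\le-c_{\rm TF}Z^{7/3}+CZ\ell^{-2}+CZ^{5/2}\ell^{1/2}$. This implies (8).

### The classical field

The upper bound follows by taking $A=0$. For the lower bound, $(8\pi\alpha^2)^{-1}\ge C_0Z$ implies
$$\langle\Psi,H^{\rm cl}(A)\Psi\rangle\ge\mathcal E(\Psi,A)+C_0Z\int_\Omega|\nabla A|^2 .$$
Apply Proposition 5 with $\delta=1/20$, and then (8).

### The quantized field: upper bound

In the vacuum $|0\rangle$, the field $A(x)$ has mean zero, and $(\sigma\cdot A(x))^2$ has mean
$$v=\frac\alpha{2\pi^2}\int\frac{|\chi(k)|^2}{|k|}\,dk\le\alpha\Lambda^2 .$$
Tensoring an $N$-electron state with $|0\rangle$ therefore adds $Nv$ to its non-magnetic energy. By (F3), $E_Z^{\rm qed}\le E_Z^{\rm nf}+3Z\alpha\Lambda^2$.

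### The quantized field: lower bound

The hypotheses give $\alpha\Lambda^4\le Z^{7/3-4\delta}$ and $\alpha\le1$. Hence $v\le Z^{7/6}$.

The commutator of the field is
$$[A_i(x),A_j(y)]=\frac{\mathrm i\,\alpha}{2\pi^2}\int\frac{|\chi(k)|^2}{|k|}\Big(\delta_{ij}-\frac{k_ik_j}{|k|^2}\Big)\sin\big(k\cdot(x-y)\big)\,dk .$$
It vanishes if $|\chi|$ is even. To cover every $\chi$, let $A'$ be the field with cutoff $\chi(-k)$ on a second copy of $\mathcal F$, and put $\tilde A=A+A'$. The commutators of $A$ and $A'$ cancel.

We may therefore use the Schrödinger representation $\mathcal F\otimes\mathcal F\cong L^2(Q)$, in which $\tilde A$ acts as multiplication by a real Gaussian random field. Its realizations lie in $H^1(\Omega)$ almost surely, because the field and its derivatives have bounded variance.

Let $\Psi$ be a normalized trial state with $\langle\Psi,H_f\Psi\rangle<\infty$, and put $\tilde\Psi=\Psi\otimes|0\rangle$. At each electron configuration $\mathbf x$,
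$$\|D_{\tilde A,i}\tilde\Psi(\mathbf x)\|^2=\|D_{A,i}\Psi(\mathbf x)\|^2+v\,\|\Psi(\mathbf x)\|^2 .$$
Apply Proposition 5 to $\tilde\Psi$ at each point of $Q$ and integrate over $Q$. Since $v\le Z^{7/6}$, we obtain
$$\big\langle\Psi,(H^{\rm qed}-H_f)\Psi\big\rangle\ge-c_{\rm TF}Z^{7/3}-CZ^{7/3-\delta}-C_0Z\sum_{i,j}\int_\Omega\|\partial_i\tilde A_j(x)\tilde\Psi\|^2dx.\tag{9}$$

We estimate the last term as in [BFG]. Write $\partial_i\tilde A_j(x)=X+X^*$, where $X=X_{ij}(x)$ is the annihilation part. Then $[X,X^*]$ is a number bounded by $C\alpha\Lambda^4$, so
$$\|(X+X^*)\tilde\Psi\|^2\le2\|X\tilde\Psi\|^2+2\|X^*\tilde\Psi\|^2\le4\|X\tilde\Psi\|^2+C\alpha\Lambda^4 .$$
The annihilation part of $A'$ kills $\tilde\Psi$. Plancherel's theorem thus gives
$$\sum_{i,j}\int_{\mathbb R^3}\|X_{ij}(x)\tilde\Psi\|^2dx=2\pi\alpha\sum_\lambda\int|\chi(k)|^2\,|k|\,\|a_\lambda(k)\Psi\|^2dk\le2\pi\alpha^2\langle\Psi,H_f\Psi\rangle .$$
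Since $Z|\Omega|\le CZ^{3\delta}$, the last term in (9) is at most
$$8\pi C_0Z\alpha^2\langle\Psi,H_f\Psi\rangle+CZ^{3\delta}\alpha\Lambda^4\le\langle\Psi,H_f\Psi\rangle+CZ^{7/3-\delta}$$
in absolute value. Hence $E_Z^{\rm qed}\ge-c_{\rm TF}Z^{7/3}-CZ^{7/3-\delta}$. Together with (8), this completes the proof of Theorem 1. ∎
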